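# A short proof that the time-slices of a three-dimensional singular Ricci flow converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu Li proved that the time-slices of a three-dimensional singular Ricci flow converge from the past, in the Gromov–Hausdorff sense, to the slices of its spacetime completion. His proof rests on a Łojasiewicz inequality and the neck decomposition theory of Ricci flow limit spaces. We replace that theory by one almost monotone curvature integral. Our only non-classical inputs are the canonical neighbourhood theorem and the basic properties of singular Ricci flows and their heat kernels. The $L^1$ curvature bound and Perelman's bounded diameter conjecture are proved along the way.

## 1. Introduction

Let $\mathcal M$ be the singular Ricci flow [KL1] starting from a closed, orientable, normalized three-manifold. Write $\mathfrak t$ for its time function and $\mathcal M_t$ for its slices. For $s\le \mathfrak t(x)$, let $\nu_{x;s}$ be the conjugate heat kernel measure on $\mathcal M_s$ based at $x$. Let $W_1$ be the Wasserstein distance, taken to be infinite between measures on different components. For $\mathfrak t(x)\ge \mathfrak t(y)\ge1$ put
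$$d^*(x,y)=\inf_{1\le \tau\le \mathfrak t(y)}\max\Big\{\sqrt{\mathfrak t(x)-\tau},\ W_1(\nu_{x;\tau},\nu_{y;\tau})\Big\}.$$
Let $Z$ be the completion of $(\mathcal M_{[1,\infty)},d^*)$. The time function and the measures $\nu_{z;s}$ extend to $Z$ by continuity. The slice $Z_{t_0}$ carries the extended metric
$$d^Z(z,z')=\lim_{s\nearrow t_0}W_1(\nu_{z;s},\nu_{z';s}).$$

**Theorem 1** (Li [Li, Theorems 1.1 and 1.2]). *Let $t_0>1$ and let $Z'$ be a connected component of $Z_{t_0}$. For $s<t_0$, let $X_s$ be the component of $\mathcal M_s$ carrying the measures $\nu_{z;s}$, $z\in Z'$, and let $\overline{X_s}$ be its metric completion. Then*
$$(\overline{X_s},d_{g_s})\longrightarrow (Z',d^Z)\qquad (s\nearrow t_0)$$
*in the Gromov–Hausdorff sense, and $(Z',d^Z)$ is a compact geodesic space. In particular, if the initial manifold $M$ is connected and $t_0$ is the first singular time, then $(M,d_{g_s})\to(Z_{t_0},d^Z)$.*

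**Previous work.** Theorem 1 contains Perelman's bounded diameter conjecture [P, §13.2]. Topping [T] reduced that conjecture to an $L^1$ bound for the scalar curvature $R$. Kleiner and Lott [KL2] proved $L^p$ bounds for $p<1$. The case $p=1$ is due to Gianniotis [G] for Type I flows and to Fang and Li [FL3] in general.

The proof in [FL3] uses the structure theory of noncollapsed limits [B2, FL1], a Łojasiewicz inequality [FL2], sharp splitting maps and a neck decomposition theorem. Li extends this theory to singular flows. He then uses it once for precompactness of the slices and again to identify the limit. To my knowledge, his is the only previous proof of Theorem 1.

**What is new.** We prove Theorem 1 in full without any of these results, and without entropy or Gaussian heat kernel estimates. Put $\sigma=1-2|\mathrm{Ric}|^2/R^2$. For small constants $\eta\ll\beta\ll1$, consider at high curvature
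$$F=\frac{R}{\sqrt{\sigma+\eta}}+\beta\,|\nabla\log R|^2 .$$
We show that $\int F$ is nonincreasing up to a bounded error rate. This takes two pointwise computations (§3) and a Poincaré inequality on necks (§4). It gives the following.

**Theorem 2.** *For every $T<\infty$,*
$$\sup_{t\le T}\int_{\mathcal M_t}|\mathrm{Rm}|<\infty,\qquad \int_0^T\!\!\int_{\mathcal M_t}\frac{|\nabla \mathrm{Ric}|^2}{1+|R|}<\infty,$$
*and the sum of the diameters of the components of $\mathcal M_t$ is bounded for $t\le T$.*

The first and last assertions are known [FL3, Li]. The spacetime estimate appears to be new.

Testing the same monotonicity against solutions of the heat equation shows that no piece of $X_s$ of definite size is lost just before $t_0$. This identifies the limit (§7). We do not treat the rectifiability results or the higher-dimensional extensions in [Li].

## 2. Background and notation

Fix $T$ and work on $\mathcal M_{[0,T]}$. Constants $c,C>0$ may depend on the flow and on $T$. We write $\square=\partial_t-\Delta$, and $\iint$ for spacetime integrals. We use four standard facts.

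**(F1)** $R$ is bounded below and proper on $\mathcal M_{[0,T]}$, and the slices have uniformly bounded volume [KL1, Definition 1.6, Proposition 5.5].

**(F2)** If $R(x_i)\to\infty$, then the slices through $x_i$, pointed at $x_i$ and rescaled by $R(x_i)$, subconverge smoothly to a slice of an orientable $\kappa$-solution [P, §§11–12], [KL1, Proposition 5.15].

**(F3)** A $\kappa$-solution has nonnegative sectional curvature and satisfies Hamilton's Harnack inequality $\partial_tR+2\langle\nabla R,\xi\rangle+2\mathrm{Ric}(\xi,\xi)\ge0$. If it is orientable and $\mathrm{Ric}$ has a zero eigenvalue somewhere, then it is the round cylinder $S^2\times\mathbb R$ or its quotient by $(n,h)\mapsto(-n,-h)$ [H2, H3], [P, §11].

**(F4)** There is a heat kernel $K(x;y)\ge0$ which solves the heat equation in $x$ and the conjugate heat equation in $y$. The measures $\nu_{x;s}=K(x;\cdot)\,d\mathrm{vol}_s$ have mass one, tend to $\delta_x$ as $s\nearrow\mathfrak t(x)$, and satisfy $\nu_{x;s}=\int\nu_{y;s}\,d\nu_{x;t}(y)$ for $s<t<\mathfrak t(x)$. For each $x$ and $m$, the function $K(x;\cdot)R^m$ is bounded outside a compact set [La, §5].

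"At high curvature" means on $\{R\ge\Lambda\}$ for some $\Lambda$. The complement of this set is relatively compact. Hence an inequality between continuous functions that holds at high curvature holds everywhere after adding a constant. Quantities defined only at high curvature are extended smoothly to $\mathcal M_{[0,T]}$, preserving positivity or nonnegativity.

Choose a smooth function $\rho\ge1$ equal to $R$ where $R\ge2$, and set $u=\log\rho$. By (F1) and (F2),
$$|\nabla^j\mathrm{Rm}|\le C_j\rho^{1+j/2},\qquad |\nabla u|^2+|\nabla^2u|+|\partial_tu|\le C\rho. \tag{2.1}$$
Let $\mathfrak r=c_0\rho^{-1/2}$ with $c_0$ small. The backward parabolic neighbourhood of $y$ of radius $\mathfrak r(y)$, truncated at time $0$, is then a relatively compact product region on which $\rho$ is comparable to $\rho(y)$. Also $\mathrm{vol}\,B(y,r)\ge cr^3$ for $r\le\mathfrak r(y)$.

We use the compactly supported cutoffs $\chi_N=\chi(u-N)$. Here $\chi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

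Where $R>0$, define
$$A=g-2\,\mathrm{Ric}/R.$$
Its eigenvalues $a_1\le a_2\le a_3$ sum to $1$, and the principal sectional curvatures are $Ra_i/2$. On the cylinder the eigenvalues are $0,0,1$. Set
$$\sigma=a_1a_2+a_1a_3+a_2a_3=\tfrac12(1-|A|^2)=1-2|\mathrm{Ric}|^2/R^2\le\tfrac13,$$
$$P=\sum_{\rm cyclic}a_1^2(a_2-a_3)^2=2\sigma^2-6\det A,\qquad \mathcal D=R|\nabla A|^2+R^2(P+\sigma^2).$$

On a $\kappa$-solution we have $A\ge0$, so the Harnack inequality with $\xi=-\nabla\log R$ gives $\partial_t\log R\ge|\nabla\log R|^2$. By (F2),
$$\sigma\ge-o(1),\qquad \partial_tu-|\nabla u|^2\ge-o(1)R\qquad\text{as }R\to\infty. \tag{2.2}$$

Call $x$ *$\delta$-cylindrical* if its slice, pointed at $x$ and rescaled so that $R(x)=2$, is $\delta$-close to one of the two cylinders in (F3), with some base point. Closeness is measured in $C^{[1/\delta]}$ on a ball of radius $1/\delta$.

If $A\ge0$ and $\sigma=0$, then $\mathrm{Ric}$ has a zero eigenvalue. So (F2) and (F3) give the following.

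**Dichotomy.** *For each $\delta>0$ there is $\sigma_\delta>0$ such that, at high curvature, every point is $\delta$-cylindrical or has $\sigma\ge\sigma_\delta$. In the second case $R^2\le\sigma_\delta^{-2}\mathcal D$.*

## 3. Two pointwise inequalities

We start from two classical identities. In an evolving orthonormal frame, Hamilton's equations [H1, H2] read
$$\square R=(1-\sigma)R^2,\qquad \square(RA)=R^2(A^2+A^\#),$$
where $A^\#$ has eigenvalues $a_2a_3,\ a_1a_3,\ a_1a_2$. With $L=\square-2\nabla_{\nabla u}$, it follows that $LA=R(A^2+A^\#-(1-\sigma)A)$. Since $|A|^2=1-2\sigma$ and $\operatorname{tr}A^3=1-3\sigma+3\det A$, we get $\langle A,LA\rangle=-RP$. This gives Hamilton's pinching identity [H1, §10]:
$$L\sigma=|\nabla A|^2+RP. \tag{3.1}$$

Next put $Y_i=A_{jk}\nabla_jA_{ik}-A_{ik}\nabla_jA_{jk}$, so that $|Y|\le C|\nabla A|$. The Ricci identity gives
$$A_{jk}(\nabla_i\nabla_j-\nabla_j\nabla_i)A_{ik}=\frac R2\sum_{\rm cyclic}a_1(a_2-a_3)^2=\frac R2(\sigma-9\det A).$$
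The left side equals $\operatorname{div}Y+O(|\nabla A|^2)$, and $|\det A|\le P+\sigma^2$. Hence
$$2R\operatorname{div}Y=R^2\sigma+O(\mathcal D). \tag{3.2}$$

On a closed flow, $\frac{d}{dt}\int R=-\int R^2\sigma$. The integrand is linear in the deviation from a cylinder and has no sign. Identity (3.2) converts it into quadratic terms, and (3.1) supplies a large dissipation to absorb them. The next lemma carries this out.

**Lemma 3.** *There is a constant $C_1$ with the following property. For every small $\eta>0$ there is a vector field $V$ such that, at high curvature (depending on $\eta$), $|V|\le C_\eta R^{3/2}$ and*
$$(\square-R)\frac{R}{\sqrt{\sigma+\eta}}+\operatorname{div}V\le-\tfrac14\mathcal D+C_1\sqrt\eta\,R|\nabla u|^2 .$$

*Proof.* In this proof $C$ is independent of $\eta$. Put $w=\sigma+\eta$. By (2.2) we may assume $\eta/2\le w\le1$. By (3.1),
$$(\square-R)(Rw^{-1/2})=-w^{-1/2}R^2\sigma-\tfrac12w^{-3/2}\big(R|\nabla A|^2+R^2P\big)-\tfrac34w^{-5/2}R|\nabla\sigma|^2 .$$
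Take $V=2\sqrt\eta\,w^{-1}RY$. By (3.2),
$$\operatorname{div}V\le\sqrt\eta\,w^{-1}R^2\sigma+C\sqrt\eta\,\Big(w^{-1}\mathcal D+w^{-2}R|\nabla A||\nabla\sigma|+w^{-1}R|\nabla A||\nabla u|\Big).$$
The two terms containing $R^2\sigma$ add up to
$$-\frac{R^2\sigma(\sqrt w-\sqrt\eta)}{w}=-\frac{R^2\sigma^2}{w(\sqrt w+\sqrt\eta)}\le-\tfrac13w^{-3/2}R^2\sigma^2 .$$
So the sum of the two expressions is at most $-\frac13w^{-3/2}\mathcal D-\frac34w^{-5/2}R|\nabla\sigma|^2$, plus the error term $C\sqrt\eta\,(\cdots)$. By Young's inequality, that error is at most
$$C\sqrt\eta\,\big(w^{-3/2}\mathcal D+w^{-5/2}R|\nabla\sigma|^2\big)+\tfrac1{24}w^{-3/2}\mathcal D+C\eta\,w^{-1/2}R|\nabla u|^2 .$$
Since $w\le1$ and $\eta w^{-1/2}\le\sqrt{2\eta}$, the lemma follows for small $\eta$. ∎

The remaining term $R|\nabla u|^2$ is not controlled by $\mathcal D$, which vanishes on any product of a surface with a line. The second summand of $F$ deals with it.

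**Lemma 4.** *There is a constant $C_2$ such that, at high curvature,*
$$(\square-R)|\nabla u|^2\le-2|\nabla^2u|^2+\tfrac32R|\nabla u|^2+C_2\mathcal D .$$

*Proof.* We have $\square u=(1-\sigma)R+|\nabla u|^2$. Bochner's formula gives
$$(\square-R)|\nabla u|^2=-2|\nabla^2u|^2+(1-2\sigma)R|\nabla u|^2+4\nabla^2u(\nabla u,\nabla u)-2R\langle\nabla u,\nabla\sigma\rangle .$$
The last term is at most $\frac14R|\nabla u|^2+CR|\nabla A|^2$. Fix a small $\delta$. At $\delta$-cylindrical points the two middle terms sum to at most $\frac54R|\nabla u|^2$. At the other points they are at most $CR^2\le C\mathcal D$, by (2.1) and the dichotomy. ∎

## 4. A Poincaré inequality

**Proposition 5.** *There are constants $C_3,C$ such that, for all $t\le T$ and $\alpha\in[0,1]$,*
$$\int_{\mathcal M_t}\rho^{1-\alpha}|\nabla u|^2\le\int_{\mathcal M_t}\rho^{-\alpha}\big(|\nabla^2u|^2+C_3\mathcal D\big)+C .$$

For a general function on a neck, the first spherical harmonics would violate this inequality. The point is that the curvature has almost no such component. This is a perturbative form of the Kazdan–Warner obstruction [KW], which we prove by a holonomy argument.

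*Proof.* Consider a $\delta$-cylindrical point $x$ with $R(x)>4$. Rescale so that $R(x)=2$, and pull the metric back to a piece of the unit cylinder $(S^2\times\mathbb R,g_0)$, with coordinates $(n,h)$. Let $S$ be a cross-section at distance at most $200$ from the base point. In this proof, $o(1)$ denotes quantities that tend to $0$ uniformly as $\delta\to0$. Integrals and $L^2$ norms on $S$ use the round metric.

Let $e=\partial_h+o(1)$ be the unit eigenvector of $A$ for the simple eigenvalue $a_3=1+o(1)$. Then
$$|\nabla e|+|a_1|+|a_2|+|\langle\nabla u,e\rangle|\le C\sqrt{\mathcal D}. \tag{4.1}$$
Indeed, the eigenvalue gap gives $|\nabla e|\le C|\nabla A|$ and $a_1^2+a_2^2\le CP$. The Bianchi identity $\operatorname{div}(RA)=0$ gives $A\nabla u=-\operatorname{div}A$, which bounds the last term.

On $S$, write $R=2k^2\exp v$, where $k=1+o(1)$ is constant and $\int_Sv=0$. Thus $v=o(1)$, and $v$ differs from $u|_S$ by a constant.

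*Step 1: the first harmonics.* We claim that
$$\Big|\int_Sv\,n\Big|\le o(1)\|v\|+C\|\sqrt{\mathcal D}\|, \tag{4.2}$$
where $n\in S^2\subset\mathbb R^3$ is the position vector.

Let $\xi\wedge\zeta$ denote the endomorphism $\langle\zeta,\cdot\rangle\xi-\langle\xi,\cdot\rangle\zeta$, and let $\perp$ denote projection onto $e^\perp$. Define a connection on the three-dimensional tangent bundle by
$$\nabla'_\xi=\nabla_\xi+k\,\xi\wedge e .$$
Since $[\xi\wedge e,\zeta\wedge e]=-\xi^\perp\wedge\zeta^\perp$, its curvature on unit vectors is, by (4.1),
$$\begin{aligned}\Omega(\xi,\zeta)&=\mathrm{Rm}(\xi,\zeta)+k(\zeta\wedge\nabla_\xi e-\xi\wedge\nabla_\zeta e)-k^2\,\xi^\perp\wedge\zeta^\perp\\&=\big(\tfrac R2-k^2\big)\,\xi^\perp\wedge\zeta^\perp+O(\sqrt{\mathcal D}).\end{aligned}$$

Identify the tangent bundle along $S$ with $S\times\mathbb R^3$ by including $TS^2$ in $\mathbb R^3$ and sending $\partial_h$ to $n$. For the exact cylinder, $\nabla'$ is then the trivial connection. So in general, $\nabla'$-parallel transport along any arc of a meridian is $I+o(1)$. Let $n^\times$ be the matrix of $\xi\mapsto\xi\times n$. Since $R/2-k^2=(1+o(1))v$, in polar coordinates $(r,\theta)$ on $S$ we have
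$$\Omega(\partial_r,\partial_\theta)=\Big(v\,n^\times+o(1)|v|+O(\sqrt{\mathcal D})\Big)\sin r .$$

Let $H_{r,r'}(\theta)$ be parallel transport from $r$ to $r'$ along the meridian of longitude $\theta$. A section $\xi$ that is parallel along meridians satisfies $\nabla'_r\nabla'_\theta\xi=\Omega(\partial_r,\partial_\theta)\xi$. Therefore
$$\frac{d}{d\theta}H_{0,\pi}=\int_0^\pi H_{r,\pi}\,\Omega(\partial_r,\partial_\theta)\,H_{0,r}\,dr .$$
The left side integrates to zero over $\theta\in[0,2\pi]$. This proves (4.2).

*Step 2: one cross-section.* Let $\nabla_0$ be the connection of the round sphere. An eigenfunction $\psi$ with eigenvalue $\lambda$ satisfies $\|\nabla_0^2\psi\|^2=(\lambda-1)\|\nabla_0\psi\|^2$, and the nonzero eigenvalues are $2,6,12,\dots$. Hence
$$\|\nabla_0v\|^2\le\tfrac15\|\nabla_0^2v\|^2+C\Big|\int_Sv\,n\Big|^2,\qquad\|v\|\le\|\nabla_0v\| .$$
By (4.1) and the closeness of $g$ to $g_0$,
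$$|\nabla u|^2\le(1+o(1))|\nabla_0v|^2+C\mathcal D,\qquad|\nabla_0^2v|\le(1+o(1))|\nabla^2u|+o(1)|\nabla u| .$$
Combining these with (4.2) and $R=2+o(1)$ gives the scale-invariant inequality
$$\int_SR|\nabla u|^2\le\int_S\Big(\big(\tfrac25+o(1)\big)|\nabla^2u|^2+C\mathcal D\Big). \tag{4.3}$$

*Step 3: averaging.* Return to the original scale and put $b(x)=\sqrt{2/R(x)}$. Integrate (4.3) over the cross-sections that meet $B(x,100b(x))$. In the quotient case use only those with $h>0$, which cover the quotient once up to a null set. The cross-sections have diameter less than $4b(x)$, and $\rho$ is almost constant in this region. So
$$\int_{B(x,100b(x))}\rho^{1-\alpha}|\nabla u|^2\le\int_{B(x,104b(x))}\rho^{-\alpha}\Big(\big(\tfrac25+o(1)\big)|\nabla^2u|^2+C\mathcal D\Big).$$
Multiply by $b(x)^{-3}$, integrate over all $\delta$-cylindrical $x\in\mathcal M_t$ with $R(x)>4$, and apply Tonelli's theorem.

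In either model cylinder, a ball of radius $\ell$ has volume between $4\pi(\ell-\pi)$ and $8\pi\ell$. So on the right every point receives weight at most $8\pi\cdot104+o(1)$. Choose $\delta'\ll\delta$. If $y$ is $\delta'$-cylindrical with $R(y)>8$, then every point of $B(y,101b(y))$ is an admissible centre $x$. So on the left such a point $y$ receives weight at least $4\pi\cdot96$. Now
$$\frac25\cdot\frac{8\cdot104}{4\cdot96}<1 .$$
For a small fixed $\delta$, this gives the required bound for the integral over these points $y$. At all other points, $\rho|\nabla u|^2\le C\mathcal D+C$ by (2.1) and the dichotomy. Since the volume is bounded, the proposition follows. ∎

## 5. The almost monotone measure

The slices of a singular flow need not be compact. The following subcritical bound, a spacetime analogue of the $L^p$ bound in [KL2], justifies our integrations by parts.

**Lemma 6.** *For every $\alpha>0$, $\iint\rho^{2-\alpha}<\infty$.*

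*Proof.* We may assume $\alpha$ is small. Put $q=1-\alpha$. At high curvature,
$$(\square-R)R^q=-R^{q+1}\big(\alpha+q\sigma-q\alpha|\nabla u|^2/R\big)\le-\tfrac\alpha2R^{q+1}.$$
To see the inequality, fix a small $\delta$. At $\delta$-cylindrical points we have $|\nabla u|^2\le R/4$, and $\sigma\ge-\alpha/4$ by (2.2). At the other points we have $\sigma\ge\sigma_\delta\gg\alpha$ and $|\nabla u|^2\le CR$.

Integration by parts gives
$$\frac d{dt}\int\chi_N\rho^q=\int\chi_N(\square-R)\rho^q+\int\chi'(u-N)\,\rho^q\big(\partial_tu-q|\nabla u|^2\big).$$
Put $I(N)=\iint_{\{u\le N\}}\rho^{q+1}$. Integrate in time, using $\chi'\le0$ and (2.2). We obtain
$$I(N)\le C_\alpha+\epsilon_NI(N+1),\qquad\epsilon_N\to0 .$$
The volume bound gives $I(N)\le C\exp(2N)$. For large $N$ we have $\epsilon_N\le\exp(-3)$, and iterating gives $I(N)\le2C_\alpha$. ∎

Set $\mathcal E=\mathcal D+\rho|\nabla u|^2$.

**Proposition 7.** *We have $\iint\mathcal E<\infty$. Moreover, there is a smooth function $F$ with $c\rho\le F\le C\rho$ such that the measures $\mu_t=F\,d\mathrm{vol}_t$ have uniformly bounded mass and satisfy*
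$$\int\phi\,d\mu_t\le\int\phi\,d\mu_s+C\iint_{\mathcal M_{[s,t]}}\big(\mathcal E+\rho^{3/2}\big) \tag{5.1}$$
*for every smooth $\phi$ on $\mathcal M_{[s,t]}$ with $\square\phi=0$, $0\le\phi\le1$ and $|\nabla\phi|\le1$.*

*Proof.* Choose $\beta>0$ with $\beta(C_2+2C_3)\le\frac18$. Then choose $\eta$ as in Lemma 3 with $C_1\sqrt\eta\le\beta/4$. At high curvature set
$$F=\frac R{\sqrt{\sigma+\eta}}+\beta|\nabla u|^2,\qquad J=\nabla F-V,$$
and extend as in §2. Then $c\rho\le F\le C\rho$ and $|\nabla F|+|J|\le C\rho^{3/2}$. Put $\Pi=|\nabla^2u|^2+C_3\mathcal D-\rho|\nabla u|^2$. Lemmas 3 and 4 give
$$(\partial_t-R)F-\operatorname{div}J\le-2\beta\Pi-c\,\mathcal E+C. \tag{5.2}$$
On a smooth closed flow, Proposition 5 now yields $\frac d{dt}\int F\le C-c\int\mathcal E$.

In general we insert the weight $\rho^{-\alpha}$ and let $\alpha\to0$. At high curvature,
$$F\partial_tu-\langle J,\nabla u\rangle\ge-C\mathcal E. \tag{5.3}$$
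Indeed, for a small fixed $\delta$, at $\delta$-cylindrical points we have $\partial_tu\ge R/2$. There the left side is at least $cR^2-CR^{3/2}|\nabla u|\ge-CR|\nabla u|^2$. At the other points it is at least $-CR^2\ge-C\mathcal D$.

Put $F_\alpha=\rho^{-\alpha}F$ and $J_\alpha=\rho^{-\alpha}J$. Differentiating the weight contributes $-\alpha\rho^{-\alpha}$ times the left side of (5.3). So for all small $\alpha>0$,
$$(\partial_t-R)F_\alpha-\operatorname{div}J_\alpha\le f_\alpha:=-\rho^{-\alpha}(2\beta\Pi+c\,\mathcal E)+C,$$
with $c,C$ independent of $\alpha$.

Multiply by $\chi_N\phi$, use $\partial_t\phi=\Delta\phi$, and integrate by parts. The terms containing a derivative of $\chi_N$ are bounded by $C\iint_{\{u\ge N\}}\rho^{2-\alpha}$, and $|f_\alpha|\le C\rho^{2-\alpha}$. By Lemma 6 we may let $N\to\infty$, which gives
$$\int_{\mathcal M_t}\phi F_\alpha\le\int_{\mathcal M_s}\phi F_\alpha+\iint_{\mathcal M_{[s,t]}}\Big(\phi f_\alpha-\langle\nabla\phi,J_\alpha+\nabla F_\alpha\rangle\Big). \tag{5.4}$$

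First take $\phi=1$ and $s=0$. Proposition 5 gives $\iint_{\mathcal M_{[0,t]}}\rho^{-\alpha}\Pi\ge-C$. Since $\mathcal M_0$ is compact,
$$\int_{\mathcal M_t}F_\alpha+c\iint_{\mathcal M_{[0,t]}}\rho^{-\alpha}\mathcal E\le C .$$
Letting $\alpha\to0$ bounds both $\mu_t(\mathcal M_t)$ and $\iint\mathcal E$.

For general $\phi$, note that $-\Pi\le\mathcal E$. So the spacetime integrand in (5.4) is at most $C(\mathcal E+\rho^{3/2})$. Letting $\alpha\to0$ proves (5.1). ∎

We next compare $\mu_t$ with length, an idea used in [T] and [Li].

**Lemma 8.** *Every component $X$ of $\mathcal M_t$ satisfies $\mu_t(X)\ge c\operatorname{diam}X$. If $p\in X$, $\ell\le1$ and $B(p,\ell)\ne X$, then $\mu_t(B(p,2\ell))\ge c\ell^3$.*

*Proof.* Let $\ell>0$ be arbitrary with $B(p,\ell)\ne X$. For each $a\in[0,\ell]$ choose a point $y_a$ at distance $a$ from $p$. The intervals $(a-\mathfrak r(y_a),a+\mathfrak r(y_a))$ cover $[0,\ell]$. By Vitali's lemma, some finite disjoint subfamily has $\sum\mathfrak r(y_a)\ge\ell/6$.

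The corresponding balls $B(y_a,\mathfrak r(y_a))$ are disjoint, and each has $\mu_t$-measure at least $c\,\mathfrak r(y_a)$. Their union therefore has measure at least $c\ell$. This proves the first claim.

If all $\mathfrak r(y_a)\le\ell$, this union lies in $B(p,2\ell)$. Otherwise some ball $B(y_a,\ell)\subset B(p,2\ell)$ has volume at least $c\ell^3$. This proves the second claim. ∎

**Proof of Theorem 2.** We have $|\mathrm{Rm}|\le CF$. Since $\mathrm{Ric}=\frac R2(g-A)$, we also have $|\nabla\mathrm{Ric}|^2/R\le C\mathcal E$ at high curvature. Now apply Proposition 7 and Lemma 8. ∎

Lemma 8 and the mass bound also show that every $\ell$-separated subset of a completed component $\overline X$ has at most $Q(\ell)$ points, where $Q(\ell)$ is independent of $X$ and of $t\le T$. In particular, $\overline X$ is compact.

## 6. The heat flow

The following estimates are standard on closed flows; see [MT, HN, B1]. We include the short proof for singular flows, using $R$ as a barrier as in [KL1] and [Li].

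**Lemma 9.** *Let $f$ be a bounded smooth function on $\mathcal M_s$ with $|\nabla f|\le1$. Then $\phi(x)=\int f\,d\nu_{x;s}$ is a smooth solution of the heat equation on $\mathcal M_{[s,T]}$ with initial value $f$, and*
$$|\nabla\phi|\le1,\qquad\int(f-\phi(x))^2\,d\nu_{x;s}\le2(\mathfrak t(x)-s).$$

*Proof.* For smooth compactly supported $\psi$, (F4) gives
$$\psi(x)-\int\psi\,d\nu_{x;s}=\int_s^{\mathfrak t(x)}\!\!\int\square\psi\,d\nu_{x;\tau}\,d\tau. \tag{6.1}$$
This extends to all smooth $\psi$ for which $\psi$, $\nabla\psi$ and $\square\psi$ are bounded. Indeed, apply it to $\chi_N\psi$. The errors are at most $C\iint_{\{u\ge N\}}\rho K(x;\cdot)$, which tends to zero by (F1) and (F4).

By (6.1), $\nu_{x;s}\to\delta_y$ weakly as $x\to y\in\mathcal M_s$. So $\phi$ is a bounded solution that attains the value $f$ continuously, and hence smoothly. Local gradient estimates on the parabolic neighbourhoods of §2, truncated at time $s$, give $|\nabla\phi|\le C_f\sqrt\rho$.

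For $\epsilon>0$, the function $|\nabla\phi|-\epsilon(R-\inf R+\mathfrak t)$ therefore attains its maximum. It is a strict subsolution of the heat equation wherever $\nabla\phi\ne0$, since $\square|\nabla\phi|\le0$ and $\square R\ge0$. So its maximum is at most $1$. Letting $\epsilon\to0$ gives $|\nabla\phi|\le1$.

Finally, apply (6.1) to $\phi^2$, using $\square\phi^2=-2|\nabla\phi|^2$. ∎

We record three consequences. Lipschitz functions are smoothed when necessary.

**(a) Ancestors.** Apply Lemma 9 to large multiples of the indicator function of a component $X\subset\mathcal M_s$. It follows that $\nu_{x;s}(X)\in\{0,1\}$, and this value is locally constant in $x$. So as $x$ ranges over one component of $\mathcal M_t$, the measures $\nu_{x;s}$ all lie on one component of $\mathcal M_s$. We call it the *ancestor* of the given component.

**(b) Monotonicity.** The quantity $d_s(x,y):=W_1(\nu_{x;s},\nu_{y;s})$ is nondecreasing in $s$. This follows from the gradient bound, the reproduction formula in (F4), and Kantorovich duality.

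**(c) Concentration.** There is a nondecreasing function $\omega$, with $\omega(\tau)\to0$ as $\tau\to0$, such that
$$\int\!\!\int d_{g_s}(y,y')\,d\nu_{x;s}(y)\,d\nu_{x;s}(y')\le\omega(\mathfrak t(x)-s).$$
To see this, take a maximal $\ell$-separated set $\{p_i\}$ in the component carrying $\nu_{x;s}$, and let $f_i=d_{g_s}(p_i,\cdot)$ on that component. Then $d_{g_s}(y,y')\le2\ell+\sum_i|f_i(y)-f_i(y')|$. By the variance bound we may take $\omega(\tau)=\inf_{\ell>0}\big(2\ell+2Q(\ell)\sqrt\tau\big)$.

## 7. Proof of Theorem 1

Take $T=t_0+1$. Let $t$ be the larger of the times of two points $x,y$, and let $s\ge1$ be smaller than both times. The definition of $d^*$ and (b) give
$$d^*(x,y)\le\max\{\sqrt{t-s},\,d_s(x,y)\},\qquad d_s(x,y)\le d^*(x,y)\ \text{ if }\ d^*(x,y)<\sqrt{t-s}. \tag{7.1}$$
So a sequence $x_i$ with $\mathfrak t(x_i)\to t_0$ is $d^*$-Cauchy exactly when $\nu_{x_i;s}$ is $W_1$-Cauchy for each $s\in[1,t_0)$. By (b), it suffices to check this along one sequence $s\nearrow t_0$.

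If $x_i\to z\in Z_{t_0}$, then $\nu_{z;s}$ is the $W_1$-limit of $\nu_{x_i;s}$, regarded as a measure on a completed component. In [Li] it is described as the probability measure with density $\lim K(x_i;\cdot)$; the two descriptions agree by Scheffé's lemma. The inequalities (7.1) pass to the limit, and on $Z_{t_0}$ we have $d_s\nearrow d^Z$ and $d^*\le d^Z$.

A *branch* is a family $X=(X_s)_{1\le s<t_0}$ of components, each of which is the ancestor of the later ones. By (a) and the reproduction formula, each $z\in Z_{t_0}$ determines a unique branch such that $\overline{X_s}$ carries $\nu_{z;s}$ for all $s$. Fix any branch $X$, and let $Z(X)$ be the set of points that determine it.

The probability measures on the compact space $\overline{X_s}$ form a $W_1$-compact set. A diagonal argument therefore gives:

$(*)$ *If $x_i\in X_{t_i}$ and $t_i\nearrow t_0$, then a subsequence converges to a point of $Z(X)$.*

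In particular, $Z(X)$ is nonempty. Put $\omega_s=\omega(2(t_0-s))$. By (c), for each $z\in Z(X)$ we can choose $\pi_s(z)\in\overline{X_s}$ with
$$W_1(\nu_{z;s},\delta_{\pi_s(z)})\le\omega_s. \tag{7.2}$$
These points play the role of the $H$-centres in [B1, Li]. We show that the maps $\pi_s$ are Gromov–Hausdorff approximations.

**Step 1: $\pi_s$ almost preserves distances.** By (7.2),
$$\big|d_{g_s}(\pi_sz,\pi_sz')-d_s(z,z')\big|\le2\omega_s .$$
A finite $2\ell$-separated subset of $(Z(X),d^Z)$ is thus mapped injectively to an $\ell$-separated set when $s$ is near $t_0$. So it has at most $Q(\ell)$ points, and $Z(X)$ is totally bounded.

It is also complete. A $d^Z$-Cauchy sequence $z_i$ has a $d^*$-limit $z$, and $d_s(z_i,z)\to0$ for each $s$ by (7.1). Hence $z\in Z(X)$ and
$$d^Z(z_i,z)=\sup_s\lim_jd_s(z_i,z_j)\le\limsup_jd^Z(z_i,z_j)\longrightarrow0 .$$
So $(Z(X),d^Z)$ is compact. By Dini's theorem, $d_s\to d^Z$ uniformly on it. The distortion of $\pi_s$ therefore tends to zero.

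**Step 2: $\pi_s$ is almost onto.** Put
$$m(s)=\mu_s(X_s),\qquad\varepsilon(s)=C\iint_{\mathcal M_{[s,t_0]}}\big(\mathcal E+\rho^{3/2}\big),$$
with $C$ as in (5.1). By Lemma 6 and Proposition 7, $\varepsilon(s)\to0$ as $s\nearrow t_0$.

For $s<t<t_0$, the heat flow of $1_{X_s}$ is nonnegative and equals $1$ on $X_t$. So (5.1) gives $m(t)\le m(s)+\varepsilon(s)$. It follows that $m(s)$ has a finite limit as $s\nearrow t_0$.

Fix $\ell\in(0,1]$ and let $p\in X_s$. We claim that $p$ lies within $4\ell$ of the image of $\pi_s$ once $s$ is close to $t_0$, uniformly in $p$. This is clear if $B(p,\ell)=X_s$.

Otherwise, choose a smooth $f:\mathcal M_s\to[0,\ell]$ with $|\nabla f|\le1$, equal to $\ell$ on $B(p,2\ell)$ and to $0$ outside $B(p,4\ell)$. By Lemma 8, $\int f\,d\mu_s\ge c\ell^4$. Apply (5.1) to the heat flow of $1_{X_s}-f$, and discard the components of $\mathcal M_t$ other than $X_t$. This gives
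$$m(t)-\int_{X_t}\Big(\int f\,d\nu_{x;s}\Big)d\mu_t(x)\le m(s)-c\ell^4+\varepsilon(s).$$
Since $m$ converges, the double integral is at least $c\ell^4/2$ for all $t\in(s,t_0)$, provided $s$ is close to $t_0$. Since $m(t)\le C$, there are points $x_t\in X_t$ with
$$\int f\,d\nu_{x_t;s}\ge c'\ell^4 .$$
Let $t\nearrow t_0$. By $(*)$ there is $z\in Z(X)$ with $\int f\,d\nu_{z;s}\ge c'\ell^4$. By (7.2),
$$f(\pi_sz)\ge c'\ell^4-\omega_s>0$$
for $s$ close to $t_0$. Hence $d_{g_s}(p,\pi_sz)\le4\ell$. None of the conditions on $s$ involved $p$, so the claim follows.

**Step 3: conclusion.** Steps 1 and 2 show that $\overline{X_s}\to(Z(X),d^Z)$ in the Gromov–Hausdorff sense. A compact limit of length spaces is geodesic. In particular, $Z(X)$ is connected for $d^Z$, and hence for $d^*$.

If the branches of $z,z'\in Z_{t_0}$ differ at time $s$, then $d_s(z,z')=\infty$. So $d^Z(z,z')=\infty$, and $d^*(z,z')\ge\sqrt{t_0-s}$ by (7.1). Thus, for each $s$, the component carrying $\nu_{z;s}$ is locally constant in $z$ for either metric. The sets $Z(X)$ are therefore exactly the connected components of $Z_{t_0}$, for either metric. This proves the main assertion.

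At the first singular time there is a single branch, $X_s=M$. By (7.2), each $z\in Z_{t_0}$ is the $d^*$-limit of the points $\pi_s(z)$. So $Z_{t_0}$ is also the final slice of the completion of $M\times[1,t_0)$, which is the space used in [Li, Theorem 1.1]. ∎

**Remark.** The lower cutoff time $1$ plays no role in the proof. At the first singular time, orientability is not needed either: push the measures $\mu_t$ forward from the orientation cover, and apply Lemma 8 and §§6–7 to $M\times[1,t_0)$.
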